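# Total variation distance reduces to inference by a hybrid argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan and Vinodchandran showed that relative approximation of the total variation distance between two Bayes nets reduces to probabilistic inference on the same graph. Their proof introduces partial couplings and bounds a global disagreement probability. We give a one-page proof of the full theorem that needs neither. We replace the tables of one net by those of the other, one node at a time, and sample from the differences between consecutive hybrids. The key estimate is then the triangle inequality. The same argument shows that inference on just one of the two input nets suffices.

## 1. Introduction

### Definitions

Let $G$ be a directed acyclic graph (DAG) on $[n]$, numbered in topological order, and let $\Pi(i)$ be the set of parents of $i$. A *Bayes net* $P$ on $G$ with alphabet $[\ell]$ has, at each node $i$, a table of conditional probabilities $p_i(x_i\mid x_{\Pi(i)})$. We regard $p_i$ as a function of $x\in[\ell]^n$, so that $P=p_1\cdots p_n$. A second net is written $Q=q_1\cdots q_n$. Table entries are rational and may be zero.

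An *inference query* to a net specifies subsets $S_1,\dots,S_n$ of its alphabet and returns $\Pr[X_1\in S_1,\dots,X_n\in S_n]$. Let $T(G,k)$ be the time needed to read a net on $G$ with alphabet size $k$ and answer one query. As in [1], time bounds count arithmetic operations, and we may draw exactly from an explicitly listed distribution.

Writing $t_+=\max(t,0)$, the total variation distance is
$$d_{\rm TV}(\mu,\nu)=\tfrac12\sum_x|\mu(x)-\nu(x)|=\sum_x(\mu(x)-\nu(x))_+ .$$
Put $d=d_{\rm TV}(P,Q)$. A *$(1+\varepsilon)$-approximation* of $d$ is a number in $[d/(1+\varepsilon),(1+\varepsilon)d]$. We assume $0<\varepsilon\le1$, $0<\delta\le 1/2$ and $\ell\ge2$. (If $\ell=1$, then $d=0$.)

### Previous results

Feng, Guo, Jerrum and Wang [2] gave a fully polynomial randomized approximation scheme (FPRAS) for $d$ when $P$ and $Q$ are product distributions. It uses importance sampling from a coupling. Bhattacharyya et al. extended this method to prove the following.

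> **Theorem** ([1, Theorem 1.1, formal version]). There is a polynomial-time randomized algorithm that, given Bayes nets $P,Q$ on $G$ with alphabet size $\ell$ and parameters $\varepsilon,\delta$, constructs a Bayes net $L$ on $G$ with alphabet size $\ell^2$, makes $O(n^3\ell\varepsilon^{-2}\log\delta^{-1})$ inference queries to $L$, and outputs a $(1+\varepsilon)$-approximation of $d$ with probability at least $1-\delta$. Its running time is $T(G,\ell^2)\cdot O(n^3\ell\varepsilon^{-2}\log\delta^{-1})$.

Other work treats particular models. There are deterministic algorithms for products and Markov chains [3] and a linear-time algorithm for products [4]. There are also approximation schemes for spin systems [5] and for mixtures, latent trees and structured circuits [6, 7, 8]. None of these gives the reduction for an arbitrary DAG with arbitrary tables. To my knowledge, the proof in [1] is the only one in the literature.

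### What is new

The main contribution is a simpler proof, based on a different estimator. It gives a slightly stronger statement.

> **Theorem 1.** There is a polynomial-time randomized algorithm that, given Bayes nets $P,Q$ on $G$ with alphabet size $\ell$ and parameters $\varepsilon,\delta$, constructs a Bayes net $L$ on $G$ with alphabet size $2\ell$, makes $O(n^2\ell\varepsilon^{-2}\log\delta^{-1})$ inference queries to $L$, and outputs a $(1+\varepsilon)$-approximation of $d$ with probability at least $1-\delta$. Its running time is $T(G,2\ell)\cdot O(n^2\ell\varepsilon^{-2}\log\delta^{-1})$.

Since $2\ell\le\ell^2$, padding the alphabet of $L$ with symbols of probability zero gives the theorem of [1] exactly as stated.

Section 2 contains the whole proof, and Section 3 compares it with the original. Section 4 gives a by-product: an FPRAS that needs inference only on $P$.

### Tools

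Besides the triangle inequality, we use two textbook facts.

*Data processing.* Applying the same random map to two distributions does not increase their distance. Indeed, for a stochastic matrix $K$,
$$\sum_y\Big|\sum_x(\mu(x)-\nu(x))K(x,y)\Big|\le\sum_x|\mu(x)-\nu(x)|.$$

*Chernoff's bound* [9, Theorem 1.1]. If $Y$ is a sum of independent $[0,1]$-valued random variables and $0<\eta<1$, then
$$\Pr\big[\,|Y-\mathbb EY|>\eta\,\mathbb EY\,\big]\le2\exp(-\eta^2\,\mathbb EY/3).$$

## 2. Proof of Theorem 1

### Step 1: the hybrids

For $0\le i\le n$, let $H_i=p_1\cdots p_i\,q_{i+1}\cdots q_n$. These are probability distributions, with $H_0=Q$ and $H_n=P$. For $1\le i\le n$, put
$$D_i=(H_i-H_{i-1})_+=p_1\cdots p_{i-1}\,(p_i-q_i)_+\,q_{i+1}\cdots q_n,\qquad z_i=\sum_xD_i(x).\tag{1}$$

Consider the random map that keeps $x_1,\dots,x_i$ and redraws $x_{i+1},\dots,x_n$ in order from the tables of $Q$. It sends $P$ to $H_i$ and $Q$ to itself. Hence $d_{\rm TV}(H_i,Q)\le d$ for every $i$, and
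$$z_i=d_{\rm TV}(H_i,H_{i-1})\le d_{\rm TV}(H_i,Q)+d_{\rm TV}(Q,H_{i-1})\le 2d.\tag{2}$$

### Step 2: the estimator

Since $P-Q=\sum_i(H_i-H_{i-1})$, we have $(P-Q)_+\le\sum_iD_i$. So the function
$$f=\frac{(P-Q)_+}{D_1+\dots+D_n}\qquad(\text{with }0/0=0)$$
takes values in $[0,1]$.

> **Algorithm.** Let $m=\lceil24\varepsilon^{-2}\ln(2/\delta)\rceil$. For each $i$ with $z_i>0$, draw $x^{i,1},\dots,x^{i,m}$ from the distribution $D_i/z_i$, all independently. Output
> $$\hat d=\frac1m\sum_{i:\,z_i>0}\ \sum_{t=1}^m z_i\,f(x^{i,t}).$$

The output is unbiased:
$$\mathbb E\,\hat d=\sum_i\sum_xD_i(x)f(x)=\sum_x(P(x)-Q(x))_+=d.$$

If $d=0$, then every $z_i$ is zero by (2), and $\hat d=0$. Otherwise, by (2), the independent variables $z_if(x^{i,t})/(2d)$ lie in $[0,1]$. Their sum is $m\hat d/(2d)$, which has mean $m/2$. Chernoff's bound gives
$$\Pr\big[\,|\hat d-d|>\varepsilon d/2\,\big]\le2e^{-\varepsilon^2m/24}\le\delta .$$
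Since $1-\varepsilon/2\ge1/(1+\varepsilon)$, this is the required guarantee.

### Step 3: computing $z_i$ and sampling from $D_i/z_i$

Let $L$ be $P$ with one bit attached to each node, as follows. Node $j$ takes a value $(X_j,B_j)\in[\ell]\times\{0,1\}$. Its table ignores the parents' bits and splits each entry $p_j$ into two nonnegative parts:
$$(p_j-q_j)_+\ \text{ for }B_j=1,\qquad\quad p_j-(p_j-q_j)_+\ \text{ for }B_j=0.$$
This is a Bayes net on $G$. Summing out the nodes after $i$ and the bits before $i$ gives
$$\Pr_L[X_{\le i}=x_{\le i},\,B_i=1]=p_1\cdots p_{i-1}\,(p_i-q_i)_+ .$$
Comparing with (1), we see that $z_i=\Pr_L[B_i=1]$, which is one query. We also see that the following procedure samples from $D_i/z_i$.

1. Draw $x_1,\dots,x_i$ from $L$ conditioned on $B_i=1$. That is, for $k=1,\dots,i$, query the $\ell$ numbers
$$\Pr_L[X_{<k}=x_{<k},\ X_k=a,\ B_i=1],\qquad a\in[\ell],$$
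and choose $x_k=a$ with probability proportional to the answer.
2. Draw $x_{i+1},\dots,x_n$ in order from the tables of $Q$.

The algorithm makes at most $n+n^2m\ell$ queries. The size of $L$ is at most quadratic in that of $P$, even after padding to $\ell^2$ symbols. Building $L$, writing a query, drawing a suffix from $Q$, and evaluating $f$ (by prefix and suffix products) each take time at most linear in the size of $L$. The total time is therefore $T(G,2\ell)\cdot O(n^2m\ell)$, and the work outside the oracle is polynomial. ∎

## 3. Comparison with the original proof

The proof in [1] samples from the single distribution proportional to $P-\prod_i\min(p_i,q_i)$. Its normalizing constant is
$$Z=1-\sum_x\prod_i\min(p_i(x),q_i(x)).$$
Most of that proof goes into interpreting, computing and bounding $Z$. Our normalizing constants $z_i$ are total variation distances by definition, so they can be compared with $d$ directly.

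The table uses the numbering of the arXiv version of [1].

| In [1] | Here |
|---|---|
| Define partial couplings, build one on pairs $(X,Y)$, and check its marginal (Definition 3.2, Observation 4.1). | Attach a bit to each node of $P$. There is no second copy $Y$. |
| Identify the sampling distribution through the global event $X\ne Y$, and express that event by differences of queries (Claims 4.2, 4.3). | The event $B_i=1$ concerns one node and is itself a query. |
| Prove $Z\le2nd$ by splitting at the first disagreement, conditioning on the parents, and estimating the resulting sums (Lemma 4.7, Claim 4.8). | Line (2). |
| Bound the estimator by comparing a product of minima with a minimum of products (Claim 4.5). | A telescoping sum. |
| Sample symbol by symbol, compute the mean, and apply a tail bound (Claims 4.4, 4.6). | These routine steps are kept. |

**Credit.** Importance sampling from a function that dominates $(P-Q)_+$ is the strategy of [2] and [1]. The split of $p_j$ in Step 3 is the usual split into common part and excess, which also underlies their couplings. An inequality equivalent to (2) appears inside the proof of [1, Lemma 4.7], where it is obtained by direct calculation.

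The hybrid argument is standard in cryptography [10]. Summing our telescoping inequality over $x$ gives the known chain rule $d\le\sum_iz_i$; see [11, Lemma 3.1]. Sampling from overlapping pieces and dividing by their total coverage follows Karp, Luby and Madras [12]. Sampling through successive marginals is the usual reduction from sampling to counting [13].

What is new is the use of hybrid differences as the sampling distributions for this problem. The factor $n$ saved in Theorem 1 is incidental. It comes from the multiplicative Chernoff bound, which would give the same saving in [1].

## 4. A by-product: inference on one net suffices

This section is not needed for Theorem 1. Steps 1 and 2 use only that $P$ and $Q$ have a common topological order. If we allow one extra query per table row, we can also dispense with $L$.

> **Theorem 2.** Let $P$ and $Q$ be Bayes nets over $[\ell]^n$ on possibly different DAGs that have a common topological order. With probability at least $1-\delta$, a $(1+\varepsilon)$-approximation of $d_{\rm TV}(P,Q)$ can be computed in time polynomial in the input size, $1/\varepsilon$ and $\log\delta^{-1}$, using inference queries to $P$ alone.

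*Proof.* Only Step 3 changes. Let $\Pi(i)$ be the union of the two parent sets of $i$. The number of assignments $\sigma$ to $\Pi(i)$ is at most the product of the sizes of the two tables at $i$. For each $\sigma$, query $\Pr_P[X_{\Pi(i)}=\sigma]$ and set
$$w_i(\sigma,a)=\Pr_P[X_{\Pi(i)}=\sigma]\,\big(p_i(a\mid\sigma)-q_i(a\mid\sigma)\big)_+,\qquad a\in[\ell].$$
By (1), this is the sum of $D_i(x)$ over all $x$ with $x_{\Pi(i)}=\sigma$ and $x_i=a$. Thus $z_i=\sum_{\sigma,a}w_i(\sigma,a)$.

To sample, choose $(\sigma,a)$ with probability $w_i(\sigma,a)/z_i$. Draw $x_{<i}$ from $P$ conditioned on $X_{\Pi(i)}=\sigma$, symbol by symbol, using at most $n\ell$ queries. Set $x_i=a$, and draw $x_{>i}$ from the tables of $Q$. The resulting $x$ has probability
$$\frac{w_i(\sigma,a)}{z_i}\cdot\frac{p_1\cdots p_{i-1}}{\Pr_P[X_{\Pi(i)}=\sigma]}\cdot q_{i+1}\cdots q_n=\frac{D_i(x)}{z_i}.\qquad∎$$

A product distribution is compatible with every order, and its inference queries are products of $n$ explicit sums. This gives the following.

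> **Corollary 3.** There is an FPRAS for the total variation distance between any product distribution and any Bayes net.

For the uniform distribution, the existence of such an FPRAS is [1, Theorem 1.4], which is proved there by a separate argument.

**Remark.** The reduction of [1] does not yield Corollary 3. It computes $Z$ exactly, and this is #P-hard even when $P$ is uniform.

To see this, take a graph with $v$ vertices and define a binary net $Q$. It has a uniform root for each vertex, and $v+1$ common children of the two endpoints of each edge. A child equals $0$ if both its parents equal $1$, and is uniform otherwise. Let $P$ be uniform on the same DAG.

Summing $\min(p_j,q_j)$ over the value of a child gives $1/2$ if both parents equal $1$, and gives $1$ otherwise. Hence
$$2^v(1-Z)=\sum_{S}2^{-(v+1)e(S)},$$
where $S$ ranges over sets of vertices and $e(S)$ counts the edges inside $S$. The sets with $e(S)>0$ contribute at most $1/2$ in total. So the integer part of $2^v(1-Z)$ is the number of independent sets, which is #P-hard to compute [14]. On these same instances, each $z_i$ is a sum of at most eight explicit terms.
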